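\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\SZ}{\mathcal{SZ}}
\newcommand{\G}{\overline{\mathcal{G}}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\Sz}{Sz}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Array-singular operators]{Array-Singular Operators on Spaces of Continuous Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification: 46B25, 46E15, 47L10, 47L20\\\indent Keywords: Banach spaces, operator ideals, countable compact spaces, Schreier families, Szlenk index}

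\begin{abstract}We introduce a family of closed operator ideals and use it to prove that $\cL(C(K))$ has exactly $2^{\cc}$ closed ideals for every infinite compact metric space $K$, countable or not, unless $C(K)$ is isomorphic to $c_0$. This settles the problem of counting the closed ideals for countable $K$, which was open already for $K=[0,\omega^\omega]$. We also show that $\cL(C[0,\omega_1])$ has exactly $2^{2^{\aleph_1}}$ closed ideals.\end{abstract}

\maketitle

\section{Introduction}

For a countable ordinal $\xi$, let $K_\xi$ be the ordinal interval $[0,\omega^{\omega^\xi}]$. By Bessaga and Pe\l czy\'nski \cite{BP60}, each $C(K)$ with $K$ countably infinite and compact is isomorphic to exactly one $C(K_\xi)$. Two scales of closed operator ideals accompany this classification. One consists of the classes $\G_{C(K_\xi)}$, where $\G_Z$ is the closed linear span of the operators factoring through $Z$. The other consists of Brooker's classes $\SZ_\xi$ of operators with Szlenk index at most $\omega^\xi$ (\cite[Theorem 2.2]{Br12}). The following facts are known.
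\begin{itemize}
\item The Szlenk index of $C(K_\xi)$ is $\omega^{\xi+1}$ (\cite{Sa84}), so $\G_{C(K_\xi)}\subseteq\SZ_{\xi+1}$.
\item Every closed ideal of $\cL(C(K_\xi))$ other than $\{0\}$ and the compact operators contains $\G_{c_0}(C(K_\xi))$. Indeed, a noncompact operator on this space is not weakly compact, so it fixes a copy of $c_0$ (cf. \cite{Ro03}), and Sobczyk's theorem applies.
\item The only maximal ideal of $\cL(C[0,\omega^\omega])$ is $\SZ_1(C[0,\omega^\omega])$. This is due to Brooker and is recorded in \cite[\S1]{KL12}.
\end{itemize}
\noindent One might therefore hope that $\G_{c_0}$ and $\SZ_1$ agree on $C[0,\omega^\omega]$, in which case its operator algebra would have just four closed ideals.

We show that there are instead $2^\cc$ closed ideals between these two, where $\cc$ is the cardinality of the continuum. The same happens between $\G_{C(K_\xi)}$ and $\SZ_{\xi+1}$ on $C(K_{\xi+1})$, for every countable $\xi$. This determines the number of closed ideals of $\cL(C(K))$ for all compact metric $K$, and a further argument determines it for all ordinal intervals of cardinality at most $\cc$ (Theorem \ref{main}).

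Our starting point is an idea of Sirotkin and Wallis \cite{SW16}, which builds on \cite{BF11}. They test an operator only on sequences \emph{dominated} by a fixed basis, and ask whether it destroys the lower estimates on combinations with Schreier-admissible support. The domination makes the resulting classes norm-closed, and the Schreier condition separates them. We apply such a test to each member of a sequence of doubly indexed bases of Schreier type, and then construct operators which pass any prescribed set of these tests and asymptotically fail the others.

Scalars may be real or complex, and $\cL(X,Y)$ is the space of bounded linear operators from $X$ to $Y$. A class of operators has the {\bf ideal property} if it is stable under composition on both sides with arbitrary operators. It is a {\bf closed operator ideal} if, moreover, its intersection with each $\cL(X,Y)$ is a closed subspace containing the finite-rank operators. It is {\bf injective} if it contains $T$ whenever it contains $JT$ for some isomorphic embedding $J$. Ideals of $\cL(X)$ are two-sided, and we count $\{0\}$ and $\cL(X)$ among them. An {\bf ideal on $\boldsymbol{\N}$} is a family of subsets of $\N$ which contains the finite sets and is stable under subsets and finite unions.

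For a weak$^*$-compact set $M\subseteq X^*$ and $\epsilon>0$, let $s_\epsilon(M)$ be what remains of $M$ after deleting all relatively weak$^*$-open subsets of diameter at most $\epsilon$. Iterating, with intersections at limit stages, gives sets $s_\epsilon^\beta(M)$. The {\bf Szlenk index} $\Sz(M)$ is the least $\beta$, if there is one, such that $s^\beta_\epsilon(M)=\emptyset$ for all $\epsilon>0$. For $T\in\cL(X,Y)$ one puts $\Sz(T)=\Sz(T^*B_{Y^*})$.

We write $H^{(\beta)}$ for the Cantor--Bendixson derivatives of a compact space $H$. Among countable compact spaces, the condition $H^{(\omega^{\xi+1})}=\emptyset$ passes to closed subsets, continuous images and finite products. By the Mazurkiewicz--Sierpi\'nski theorem, a nonempty countable compact space $H$ is homeomorphic to a countable ordinal interval, and it is homeomorphic to a clopen subset of $K_\xi$ if $H^{(\omega^\xi)}$ has at most one point (cf. \cite{Ro03}).

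Families of finite subsets of $\N$ carry the topology inherited from $\{0,1\}^\N$. We write $E<F$ if $k<k'$ for all $k\in E$ and $k'\in F$, and interpret $m\leq F$ and $m<F$ similarly. Sets $F_1,\dots,F_m$, possibly empty, are {\bf successive} if $F_i<F_j$ whenever $i<j$. Let $\cA_m[\cF]$ be the family of unions of $m$ successive members of $\cF$. The {\bf Schreier families} begin with $\cS_0=\{F:\#F\leq1\}$ and continue with
\[\cS_{\xi+1}=\bigcup_{m=1}^\infty\{F\in\cA_m[\cS_\xi]:m\leq F\}.\]
For a countable limit ordinal $\xi$, one fixes $\xi_m\uparrow\xi$ and puts $\cS_\xi=\bigcup_m\{F\in\cS_{\xi_m}:m\leq F\}$.

We use the following standard properties (see \cite{AA92,AGR03}). Each $\cS_\xi$ is compact, contains the singletons, and is {\bf hereditary}, i.e., stable under subsets. It is also {\bf spreading}: together with $\{k_1<\dots<k_p\}$ it contains every $\{k_1'<\dots<k_p'\}$ with $k_i'\geq k_i$ for all $i$. If $\zeta\leq\xi$, then all members of $\cS_\zeta$ with sufficiently large minimum belong to $\cS_\xi$. Finally, $\cS_\xi$ is homeomorphic to $K_\xi$.

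Two more results will be quoted. For the first, see also \cite{LPR17}.

\begin{proposition}[{\cite[Theorem 1.1]{Ca17}}]\label{hull}If a weak$^*$-compact subset of a dual Banach space has Szlenk index at most $\omega^\xi$, then so does its weak$^*$-closed convex hull.\end{proposition}

\begin{proposition}[{\cite[Theorem 1]{Pe68}}]\label{pelczynski}Let $K$ be a compact metric space. A separable Banach space containing an isomorphic copy of $C(K)$ contains a complemented one.\end{proposition}

Two sections follow. In the first we define closed operator ideals $\AS_{\xi,I}$, indexed by countable ordinals $\xi$ and ideals $I$ on $\N$, and distinguish them by means of averaging operators. In the second we review the earlier work on closed ideals and prove the counting theorems.

\section{Classes $\AS_{\xi,I}$}

A {\bf probability vector} is a finitely supported $b:\N\to[0,1]$ with sum $1$. For any finitely supported $b:\N\to[0,\infty)$ we write
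\[b(F)=\sum_{k\in F}b(k)\quad\text{and}\quad\norm{b}_\xi=\max_{F\in\cS_\xi}b(F).\]
The coefficients in our tests come from the next fact. It is a form of the familiar construction of repeated averages (cf. \cite{AMT98}), and we include the short proof.

\begin{proposition}\label{averages}Let $\xi<\omega_1$, let $M\subseteq\N$ be infinite, and let $m\in\N$. There are probability vectors $b_1,\dots,b_m$ whose supports are successive subsets of $M$ belonging to $\cS_\xi$, and which satisfy $\norm{b_1+\dots+b_m}_\xi\leq2$.\end{proposition}

\begin{proof}For $\xi=0$, take $m$ unit vectors. Let $\xi>0$, and assume the statement for all smaller ordinals. We claim that for each $d\in\N$ there is a probability vector $b$ with $d<\supp b\subseteq M$ and $\supp b\in\cS_\xi$, such that
\[b(F)\leq1/m\quad\text{whenever }F\in\cS_\xi\text{ and }\min F\leq d.\]
If $\xi=\zeta+1$, each such $F$ is a union of at most $d$ members of $\cS_\zeta$. If $\xi$ is a limit, each such $F$ lies in $\cS_{\xi_1}\cup\dots\cup\cS_{\xi_d}$, and we put $\zeta=\xi_d$. In both cases we can find $D\geq2dm$ such that $F\cap(D,\infty)$ is always a union of at most $d$ members of $\cS_\zeta$, and such that every member of $\cS_{\zeta+1}$ contained in $(D,\infty)$ lies in $\cS_\xi$. Apply the inductive hypothesis to $\zeta$, $M\cap(D,\infty)$ and $2dm$, and let $b$ be the average of the resulting vectors. Then $\supp b\in\cS_{\zeta+1}$, hence $\supp b\in\cS_\xi$, and $\norm{b}_\zeta\leq1/(dm)$. The claim follows.

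Choose $b_1$ by the claim with $d=1$, and each later $b_i$ by the claim with $d=\max\supp b_{i-1}$. Let $F\in\cS_\xi$ meet one of the supports, and let $i$ be the first index for which it does. Then $b_j(F)\leq1/m$ for all $j>i$, so $\sum_jb_j(F)\leq2$.\end{proof}

Fix $\xi<\omega_1$ for the rest of the section, and put
\[r_n=n!\quad\text{and}\quad\cF_n=\cA_{r_n}[\cS_\xi],\qquad n\in\N.\]
Each $\cF_n$ is hereditary. It is a continuous image of a closed subset of $(\cS_\xi)^{r_n}$, so it is compact and its derivative of order $\omega^{\xi+1}$ is empty.

An {\bf $\boldsymbol{n}$-array} in a Banach space $X$ is a family $x=(x_{j,k}:1\leq j\leq r_n,\ k\in\N)$ whose rows $(x_{j,k})_{k=1}^\infty$ are weakly null, and which satisfies
\begin{equation}\label{domination}\Big\lVert\sum_{j,k}c_{j,k}x_{j,k}\Big\rVert\leq\max_{j\leq r_n}\,\max_{F\in\cF_n}\sum_{k\in F}|c_{j,k}|\end{equation}
for all finitely supported scalars $(c_{j,k})$. Thus $x$ is $1$-dominated by the canonical basis of an $\ell_\infty$-sum of $r_n$ spaces of Schreier type.

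An {\bf $\boldsymbol{n}$-weight} is a tuple $a=(a_1,\dots,a_{r_n})$ of probability vectors whose supports are successive members of $\cF_n$, and whose sum $\bar a=\sum_ja_j$ satisfies $\norm{\bar a}_\xi\leq2/r_n$. We put
\[x(a)=\sum_{j,k}a_j(k)x_{j,k}.\]
By \eqref{domination} we have $\norm{x(a)}\leq1$, although $\bar a$ has total mass $r_n$.

Given $g:\N\cup\{0\}\to\N$, let $\Delta_n(g)$ be the set of $n$-weights $a$ such that $\supp\bar a=\{k_1<\dots<k_p\}$ satisfies $k_i>g(k_{i-1})$ for $1\leq i\leq p$, where $k_0=0$. This set is nonempty. Indeed, all finite subsets of a sufficiently sparse infinite set $M$ satisfy the growth condition. Apply Proposition \ref{averages} to such an $M$ with $m=r_n^2$, and average the resulting vectors in consecutive groups of $r_n$. Note also that
\begin{equation}\label{directed}\Delta_n(\max\{g,g'\})=\Delta_n(g)\cap\Delta_n(g').\end{equation}

\begin{definition}For $T\in\cL(X,Y)$ and $n\in\N$, let
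\[\sigma_n(T)=\sup_x\,\inf_g\,\sup_{a\in\Delta_n(g)}\norm{Tx(a)},\]
where $x$ runs over the $n$-arrays in $X$. If $I$ is an ideal on $\N$, we call $T$ {\bf $\boldsymbol{(\xi,I)}$-array-singular}, and write $T\in\AS_{\xi,I}(X,Y)$, when $\{n:\sigma_n(T)>\epsilon\}\in I$ for every $\epsilon>0$.\end{definition}

\begin{proposition}\label{properties}Let $n\in\N$, and let $I$ be an ideal on $\N$.
\begin{enumerate}
\item $\sigma_n$ is a seminorm on each $\cL(X,Y)$, and $\sigma_n(T)\leq\norm{T}$.
\item $\sigma_n(BTA)\leq\norm{B}\sigma_n(T)\norm{A}$ whenever the composition is defined.
\item $\sigma_n$ vanishes on compact operators.
\item $\AS_{\xi,I}$ is an injective closed operator ideal.
\end{enumerate}\end{proposition}

\begin{proof}In (1), subadditivity follows from \eqref{directed}, and the bound from $\norm{x(a)}\leq1$. For (2), note that a contraction takes $n$-arrays to $n$-arrays. If $T$ is compact then $\norm{Tx_{j,k}}\to0$ as $k\to\infty$, and (3) follows by taking $g(0)$ large.

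By (1)--(3), $\AS_{\xi,I}$ is an operator ideal. It is closed because $\norm{T-S}\leq\epsilon/2$ implies $\{n:\sigma_n(T)>\epsilon\}\subseteq\{n:\sigma_n(S)>\epsilon/2\}$. It is injective because $\sigma_n(JT)\geq c\,\sigma_n(T)$ whenever $\norm{Jy}\geq c\norm{y}$ for all $y$.\end{proof}

To bound $\sigma_n$ from above we must control arbitrary arrays in a space of continuous functions. A {\bf filtered space} will mean a compact metric space $H$ with the following additional data. There are continuous maps $\pi_d:H\to H$, $d=0,1,\dots$, which have finite range and converge uniformly to the identity. Also, each $t\in H$ has a finite {\bf label} $\lab(t)\subseteq\N$ such that
\begin{equation}\label{label}\pi_d(t)=\pi_{d'}(t)\quad\text{whenever }d<d'\text{ and }\lab(t)\cap(d,d']=\emptyset.\end{equation}
For example, $\cS_\xi$ is filtered by $\pi_d(F)=F\cap[1,d]$ and $\lab(F)=F$. A finite power of a filtered space is filtered, with $\pi_d$ acting coordinatewise and $\lab(t_1,\dots,t_q)=\bigcup_i\lab(t_i)$.

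\begin{proposition}\label{hump}Let $H$ be a filtered space, let $x$ be an $n$-array in $C(H)$, and let $\eta>0$. There is $g$ such that for each $a\in\Delta_n(g)$ some nonnegative function $\nu$ on the finite subsets of $\N$ has the following properties.
\begin{itemize}
\item[(i)] $|x(a)(t)|\leq\nu(\lab(t))+\eta$ for all $t\in H$.
\item[(ii)] $\nu(\emptyset)=0$ and $\nu(E\cup F)\leq\nu(E)+\nu(F)$.
\item[(iii)] $\nu(F)\leq4/r_n$ for all $F\in\cS_\xi$.
\item[(iv)] If $r\in\N$ and $F_1,\dots,F_r$ are any successive finite sets, then
\[\frac1r\sum_{j=1}^r\nu(F_j)\leq\frac2{r_n}+\frac{r_n}r.\]
\end{itemize}\end{proposition}

\begin{proof}The operators $P_df=f\circ\pi_d$ have finite rank and converge strongly to the identity. Put $\delta=\eta/(2r_n)$, and choose integers $0=d(0)<d(1)<\cdots$ such that
\[\norm{x_{j,k}-P_{d(k)}x_{j,k}}\leq\delta\quad\text{for all }j\leq r_n\text{ and }k\in\N.\]
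As the rows are weakly null, for each $k\geq0$ there is $g(k)>d(k)$ with
\[\norm{P_{d(k)}x_{j,k'}}\leq\delta\quad\text{for all }j\leq r_n\text{ and }k'>g(k).\]
Let $a\in\Delta_n(g)$, write $\supp\bar a=\{k_1<\dots<k_p\}$ and $k_0=0$, and consider the successive intervals $I_i=(d(k_{i-1}),d(k_i)]$. Define
\[D(F)=\{k_i:1\leq i\leq p,\ F\cap I_i\neq\emptyset\}\quad\text{and}\quad\nu(F)=\bar a(D(F)).\]
Then (ii) is clear. If $\lab(t)$ misses $I_i$, then \eqref{label} gives, for every $j$,
\[|x_{j,k_i}(t)|\leq\delta+|(P_{d(k_i)}x_{j,k_i})(t)|=\delta+|(P_{d(k_{i-1})}x_{j,k_i})(t)|\leq2\delta.\]
Since $\norm{x_{j,k}}\leq1$ and $\bar a$ has total mass $r_n$, this proves (i).

Let $D^-(F)$ be $D(F)$ with its least element, if any, removed. Singletons belong to $\cS_\xi$, so
\begin{equation}\label{minus}\nu(F)\leq\frac2{r_n}+\bar a(D^-(F)).\end{equation}
Suppose $F\in\cS_\xi$ and $D(F)=\{k_{i_1}<\dots<k_{i_v}\}$, and pick $m_u\in F\cap I_{i_u}$. For $u<v$ we have
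\[m_u\leq d(k_{i_u})<k_{i_u+1}\leq k_{i_{u+1}}.\]
As $\{m_1<\dots<m_{v-1}\}\in\cS_\xi$, the spreading property gives $D^-(F)\in\cS_\xi$. Hence $\bar a(D^-(F))\leq2/r_n$, and (iii) follows from \eqref{minus}.

Finally, if $E<F$ and both $D(E)$ and $D(F)$ are nonempty, then $\max D(E)\leq\min D(F)$. The sets $D^-(F_j)$ in (iv) are therefore pairwise disjoint, so $\sum_j\bar a(D^-(F_j))\leq r_n$. Averaging \eqref{minus} gives (iv).\end{proof}

\begin{proposition}\label{factorable}For every ideal $I$ on $\N$ we have $\G_{C(K_\xi)}\subseteq\AS_{\xi,I}$.\end{proposition}

\begin{proof}By Proposition \ref{hump}(i),(iii), the identity of $C(\cS_\xi)$ satisfies $\sigma_n\leq4/r_n$ for all $n$, so it belongs to $\AS_{\xi,I}$. Since $C(\cS_\xi)$ is isometric to $C(K_\xi)$, Proposition \ref{properties}(4) finishes the proof.\end{proof}

We turn to the operators which separate these classes. They average point evaluations, a device used on ordinal spaces for another purpose by Alspach \cite{Al97}. For $l\in\N$ put
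\begin{align*}
\Omega_l&=\{(l,j,F):1\leq j\leq r_l,\ F\in\cF_l\},\\
\Lambda_l&=\{(l;F_1,\dots,F_{r_l}):F_1,\dots,F_{r_l}\in\cF_l\text{ are successive}\},
\end{align*}
with the product topologies. Being successive is a closed condition, so these are countable compact spaces with empty derivatives of order $\omega^{\xi+1}$. Let $\Omega$ and $\Lambda$ be the one-point compactifications of the disjoint unions $\bigsqcup_l\Omega_l$ and $\bigsqcup_l\Lambda_l$, with added points denoted by $\infty$. Their derivatives of order $\omega^{\xi+1}$ are contained in $\{\infty\}$. Hence both are homeomorphic to clopen subsets of $K_{\xi+1}$.

The space $\Omega$ is filtered as follows. We put $\pi_d(\infty)=\infty$ and $\lab(\infty)=\emptyset$, and
\[\pi_d(l,j,F)=\begin{cases}(l,j,F\cap[1,d])&\text{if }l\leq d,\\\infty&\text{if }l>d,\end{cases}\qquad\lab(l,j,F)=\{l\}\cup F.\]

For $N\subseteq\N$ and $\lambda\in\Lambda$, define a probability measure on $\Omega$ by
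\[\mu^N_\lambda=\frac1{r_l}\sum_{j=1}^{r_l}\delta_{(l,j,F_j)}\quad\text{if }\lambda=(l;F_1,\dots,F_{r_l})\text{ and }l\in N,\]
and by $\mu_\lambda^N=\delta_\infty$ in all other cases. The map $\lambda\mapsto\mu^N_\lambda$ is weak$^*$-continuous on each $\Lambda_l$. It is also weak$^*$-continuous at $\infty$, since $\mu^N_\lambda$ is carried by $\Omega_l\cup\{\infty\}$ when $\lambda\in\Lambda_l$. We thus obtain a norm-one operator
\[T_N:C(\Omega)\to C(\Lambda),\qquad(T_Nf)(\lambda)=\int f\,d\mu_\lambda^N.\]
For uncountable ordinals we shall also need its tensor powers $T_N^{(q)}:C(\Omega^q)\to C(\Lambda^q)$, $q\in\N$, given by
\[(T_N^{(q)}f)(\lambda_1,\dots,\lambda_q)=\int f\,d(\mu^N_{\lambda_1}\otimes\dots\otimes\mu^N_{\lambda_q}).\]
These too have norm one. They take values in $C(\Lambda^q)$ because they do so on elementary tensors, whose span is dense.

The next proposition is the heart of the matter. Levels $l<n$ cannot detect an $n$-array because their sets are too short, and levels $l>n$ cannot detect it because they average over too many successive sets.

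\begin{proposition}\label{separation}Let $N\subseteq\N$ and $n\in\N$.
\begin{itemize}
\item[(i)] If $n\in N$, there is an $n$-array $u^n$ in $C(\Omega)$ such that $T_Nu^n(a)$ takes the value $1$ for every $n$-weight $a$. In particular, $\sigma_n(T_N)=1$.
\item[(ii)] If $n\notin N$, then $\sigma_n(T_N^{(q)})\leq8q/n$ for all $q\in\N$.
\end{itemize}\end{proposition}

\begin{proof}(i) Let $u^n_{j,k}$ be the indicator function of the clopen set $\{(n,j,F):k\in F\in\cF_n\}$. Each row is bounded and pointwise null, hence weakly null, and \eqref{domination} is immediate. If $a$ is an $n$-weight, then $u^n(a)(n,j,\supp a_j)=1$ for every $j$. So $T_Nu^n(a)$ equals $1$ at the point $(n;\supp a_1,\dots,\supp a_{r_n})$ of $\Lambda_n$.

(ii) Let $x$ be an $n$-array in $C(\Omega^q)$ and let $\eta>0$. Take $g$ from Proposition \ref{hump}, let $a\in\Delta_n(g)$, and let $\nu$ be the associated function. Parts (i) and (ii) of that proposition give
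\[\big|(T_N^{(q)}x(a))(\lambda_1,\dots,\lambda_q)\big|\leq\eta+\sum_{i=1}^q\int\nu(\lab(t))\,d\mu^N_{\lambda_i}(t).\]
It suffices to show that $\int\nu(\lab(t))\,d\mu^N_\lambda(t)\leq8/n$ for every $\lambda\in\Lambda$. The integral vanishes if $\mu_\lambda^N=\delta_\infty$. Otherwise $\lambda=(l;F_1,\dots,F_{r_l})$ with $l\in N$, and so $l\neq n$.

If $l<n$, each label $\{l\}\cup F_j$ is a union of $r_l+1$ members of $\cS_\xi$. By Proposition \ref{hump}(ii),(iii), the integral is at most
\[\frac{4(r_l+1)}{r_n}\leq\frac{8r_{n-1}}{r_n}=\frac8n.\]
If $l>n$, then by Proposition \ref{hump}(ii)--(iv) it is at most
\[\nu(\{l\})+\frac1{r_l}\sum_{j=1}^{r_l}\nu(F_j)\leq\frac4{r_n}+\frac2{r_n}+\frac{r_n}{r_l}\leq\frac6n+\frac1{n+1}\leq\frac8n.\qedhere\]\end{proof}

Averaging over successive sets also lowers the Szlenk index.

\begin{proposition}\label{szlenk}For every $N\subseteq\N$ we have $T_N\in\SZ_{\xi+1}$.\end{proposition}

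\begin{proof}We have $T_Nf=T_\N(f\circ\rho)$, where the continuous map $\rho:\Omega\to\Omega$ sends $\Omega_l$ to $\infty$ for $l\notin N$ and fixes all other points. So we may assume $N=\N$, and write $\mu_\lambda=\mu^\N_\lambda$. For closed $C\subseteq\Lambda$, put
\[M(C)=\{\theta\mu_\lambda:|\theta|=1,\ \lambda\in C\}.\]
The set $T_\N^*B_{C(\Lambda)^*}$ is the weak$^*$-closed convex hull of $M(\Lambda)$. By Proposition \ref{hull}, it is enough to prove $\Sz(M(\Lambda))\leq\omega^{\xi+1}$.

Fix $\epsilon>0$. The map $(\theta,\lambda)\mapsto\theta\mu_\lambda$ is weak$^*$-continuous and injective, hence a homeomorphism onto $M(\Lambda)$. Consequently:
\begin{itemize}\item[$(*)$] if $\lambda\in C$ and $\norm{\mu_{\lambda'}-\mu_\lambda}\leq\epsilon/3$ for all $\lambda'\in C$ near $\lambda$, then no $\theta\mu_\lambda$ belongs to $s_\epsilon(M(C))$.\end{itemize}
This applies to the isolated points of $C$, so by induction $s_\epsilon^\beta(M(\Lambda_l))\subseteq M(\Lambda_l^{(\beta)})$ for all $\beta$. By compactness, for each $l$ these sets are empty for some $\beta<\omega^{\xi+1}$.

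We now obtain a uniform bound for large $l$. Fix an integer $p\geq6/\epsilon$, and let $l\geq p$, so that $b=r_l/p$ is an integer. For $\lambda=(l;F_1,\dots,F_{r_l})$, let $h(\lambda)$ be the largest $j$ with $F_j\neq\emptyset$, or $0$ if there is none. Every $\lambda'=(l;F_1',\dots,F'_{r_l})$ sufficiently near $\lambda$ satisfies
\begin{equation}\label{frozen}F_j'=F_j\quad\text{for all }j<h(\lambda).\end{equation}
To see this when $h(\lambda)\geq1$, let $d=\max F_{h(\lambda)}$ and suppose that $F_j'\cap[1,d]=F_j$ for all $j$. Then $d\in F'_{h(\lambda)}$, and since the sets $F_j'$ are successive, those with $j<h(\lambda)$ lie in $[1,d]$.

Consider the closed sets $C_i=\{\lambda\in\Lambda_l:h(\lambda)\leq r_l-ib\}$. We have $C_0=\Lambda_l$ and $C_{p+1}=\emptyset$. If $\lambda\in C_i\setminus C_{i+1}$ and $\lambda'\in C_i$ is near $\lambda$, then by \eqref{frozen} the two tuples can differ only at indices $j$ with $r_l-(i+1)b<j\leq r_l-ib$. Hence
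\[\norm{\mu_{\lambda'}-\mu_\lambda}\leq\frac{2b}{r_l}=\frac2p\leq\frac\epsilon3.\]
By $(*)$ we get $s_\epsilon(M(C_i))\subseteq M(C_{i+1})$, and so $s_\epsilon^{p+1}(M(\Lambda_l))=\emptyset$ for all $l\geq p$.

Thus a single $\beta<\omega^{\xi+1}$ satisfies $s_\epsilon^\beta(M(\Lambda_l))=\emptyset$ for every $l$. Each $M(\Lambda_l)$ is relatively clopen in $M(\Lambda)$, so $s^\beta_\epsilon(M(\Lambda))\subseteq M(\{\infty\})$. One more use of $(*)$ gives $s_\epsilon^{\beta+1}(M(\Lambda))=\emptyset$.\end{proof}

The results of this section combine as follows.

\begin{theorem}\label{classes}Let $\xi<\omega_1$. The operators $T_N$, $N\subseteq\N$, act between spaces isometric to complemented subspaces of $C(K_{\xi+1})$ and belong to $\SZ_{\xi+1}$. For each ideal $I$ on $\N$, the class $\AS_{\xi,I}$ is an injective closed operator ideal containing $\G_{C(K_\xi)}$, and
\[T_N\in\AS_{\xi,I}\quad\text{if and only if}\quad N\in I.\]\end{theorem}

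\begin{proof}Only the equivalence remains to be checked. By Proposition \ref{separation}, for $0<\epsilon<1$ the set $\{n:\sigma_n(T_N)>\epsilon\}$ is the union of $N$ and a finite set, and for $\epsilon\geq1$ it is empty.\end{proof}

\section{Closed ideals in $\cL(C(K))$, $K$ metrizable, and $\cL(C[0,\alpha])$}

It has been known since 1960 that $\cL(c_0)$ and $\cL(\ell_p)$, $1\leq p<\infty$, have three closed ideals each (\cite{GMF67}). Other classical spaces turned out much later to behave very differently. Schlumprecht and Zs\'ak found a continuum of closed ideals in $\cL(\ell_p\oplus\ell_q)$, $1<p<q<\infty$ (\cite{SZ18}), and Sirotkin and Wallis found an uncountable chain in $\cL(\ell_1\oplus c_0)$ (\cite{SW16}). Johnson and Schechtman then obtained the exact number $2^\cc$ for $\cL(L_p)$, $1<p\neq2<\infty$ (\cite{JS21}), and Freeman, Schlumprecht and Zs\'ak did so for $\cL(\ell_p\oplus\ell_q)$ (\cite{FSZ21}). We owe to these authors the scheme of diagonal operators indexed by subsets of $\N$, with separate estimates for earlier and later blocks, as well as the use of almost disjoint families. Their blocks are finite-dimensional, whereas ours cannot be.

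For spaces of continuous functions, Johnson, Pisier and Schechtman constructed a continuum of closed ideals in $\cL(C[0,1])$ (\cite{JPS20}). Those ideals consist of strictly singular operators. They have no counterpart for countable $K$, where every strictly singular operator on $C(K)$ is compact. For a fixed countable $K$, the two scales in the introduction supply only countably many ideals, and the question of the true number is among the problems which close \cite{FSZ21}. Kania and Laustsen exhibited $\aleph_1$ closed ideals in $\cL(C[0,\omega_1])$, and pointed out that among the spaces $C(K_\xi)$ the lattice was understood only for $\xi=0$ (\cite{KL12,KL15}).

Our main result gives the exact number in all of these cases.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Let $K$ be an infinite compact metric space. Then $\cL(C(K))$ has exactly three closed ideals if $K^{(\omega)}=\emptyset$, and exactly $2^\cc$ otherwise. More generally, $\cL(X)$ has exactly $2^\cc$ closed ideals whenever $X$ is separable and contains an isomorphic copy of $C[0,\omega^\omega]$.
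\item[(ii)] Let $\alpha\geq\omega^\omega$ be an ordinal of cardinality $\kappa\leq\cc$. Then $\cL(C[0,\alpha])$ has exactly $2^{2^\kappa}$ closed ideals. In particular, $\cL(C[0,\omega_1])$ has exactly $2^{2^{\aleph_1}}$.
\end{itemize}\end{theorem}

\noindent For ordinals of cardinality greater than $\cc$ we obtain only the lower bound $2^{2^\cc}$, and we do not know the exact number.

We shall move operators to a larger space in the usual way. Suppose $X$ contains complemented copies of $Y$ and $Z$. Fix a right invertible $P\in\cL(X,Y)$ and a left invertible $J\in\cL(Z,X)$, and for $T\in\cL(Y,Z)$ put $\widetilde T=JTP\in\cL(X)$. Each of $T$ and $\widetilde T$ factors through the other, so a class with the ideal property contains both or neither.

Part (i) rests on the case $\xi=0$ of the next theorem, which also locates the new ideals.

\begin{theorem}\label{gaps}Let $\xi<\omega_1$, and let $X$ contain a complemented copy of $C(K_{\xi+1})$. For each ideal $I$ on $\N$, the closed ideal $\mathcal{J}_I=\AS_{\xi,I}(X)\cap\SZ_{\xi+1}(X)$ satisfies
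\[\G_{C(K_\xi)}(X)\subseteq\mathcal{J}_I\subseteq\SZ_{\xi+1}(X),\]
and $\mathcal{J}_I\subseteq\mathcal{J}_{I'}$ if and only if $I\subseteq I'$. In particular, this interval of the lattice of closed ideals contains $2^\cc$ pairwise incomparable elements, and an order-isomorphic copy of the power set of $\mathbb{R}$.\end{theorem}

\begin{proof}The displayed inclusions follow from Proposition \ref{factorable} and $\G_{C(K_\xi)}\subseteq\SZ_{\xi+1}$. The map $I\mapsto\mathcal{J}_I$ preserves inclusion by definition. It reflects inclusion because, by Theorem \ref{classes},
\[I=\{N\subseteq\N:\widetilde{T}_N\in\mathcal{J}_I\}.\]
By Posp\'\i\v sil's theorem \cite{Po37}, an infinite set of cardinality $\kappa$ carries $2^{2^\kappa}$ free ultrafilters. The ideals dual to the free ultrafilters on $\N$ therefore give $2^\cc$ incomparable elements. Finally, let $(N_t)_{t\in\mathbb{R}}$ be infinite subsets of $\N$ with pairwise finite intersections. For $B\subseteq\mathbb{R}$, the ideal on $\N$ generated by $\{N_t:t\in B\}$ contains $N_t$ exactly when $t\in B$, which gives the last assertion.\end{proof}

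For part (ii) we need uncountably many tests which remain independent under $c_0$-sums. The quantity $\limsup_{n\in N}\sigma_n$ will not do, as different summands may account for different $n\in N$. We remedy this by averaging several tests. From now on, arrays, weights and the operators $T_N^{(q)}$ are those of the previous section with $\xi=0$.

\begin{definition}For $N\subseteq\N$ infinite, $q\in\N$ and $T\in\cL(X,Y)$, let
\[\tau_{N,q}(T)=\sup_{(x^{i,n})}\,\inf_{(g_n)}\,\sup_{(a^n)}\ \limsup_{n_1\in N}\cdots\limsup_{n_q\in N}\Big\lVert\frac1q\sum_{i=1}^qTx^{i,n_i}(a^{n_i})\Big\rVert.\]
Here, for $1\leq i\leq q$ and $n\in N$, $x^{i,n}$ is an $n$-array in $X$, $g_n$ is a function from $\N\cup\{0\}$ to $\N$, and $a^n\in\Delta_n(g_n)$. We put $\tau_N(T)=\limsup_{q\to\infty}\tau_{N,q}(T)$.\end{definition}

\noindent Just as in Proposition \ref{properties}, using \eqref{directed} for each $n$, we see that $\tau_N$ is a seminorm satisfying
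\begin{equation}\label{tau}\tau_N(T)\leq\norm{T}\quad\text{and}\quad\tau_N(BTA)\leq\norm{B}\tau_N(T)\norm{A}.\end{equation}

Fix an uncountable cardinal $\kappa\leq\cc$, and infinite sets $N_\gamma\subseteq\N$, $\gamma<\kappa$, with pairwise finite intersections. Put
\[Y_\kappa=\Big(\bigoplus_{(\gamma,q)\in\kappa\times\N}C(\Omega^q)\Big)_{c_0}\quad\text{and}\quad Z_\kappa=\Big(\bigoplus_{(\gamma,q)\in\kappa\times\N}C(\Lambda^q)\Big)_{c_0}.\]
For $\Gamma\subseteq\kappa$, let $V_\Gamma:Y_\kappa\to Z_\kappa$ be the diagonal contraction whose $(\gamma,q)$ entry is $T^{(q)}_{N_\gamma}$ if $\gamma\in\Gamma$, and $0$ otherwise.

\begin{proposition}\label{independent}Let $\Gamma\subseteq\kappa$ and $\gamma<\kappa$. Then $\tau_{N_\gamma}(V_\Gamma)$ equals $1$ if $\gamma\in\Gamma$, and $0$ if $\gamma\notin\Gamma$.\end{proposition}

\begin{proof}Write $N=N_\gamma$ and fix $q$. Suppose first that $\gamma\in\Gamma$. With $u^n$ as in Proposition \ref{separation}(i), define $n$-arrays in the $(\gamma,q)$ summand of $Y_\kappa$ by
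\[x^{i,n}_{j,k}(t_1,\dots,t_q)=u^n_{j,k}(t_i).\]
Given any weights $(a^n)$ and any $n_1,\dots,n_q\in N$, choose $\lambda_i\in\Lambda$ at which $T_Nu^{n_i}(a^{n_i})$ equals $1$. Then all $q$ functions $T_N^{(q)}x^{i,n_i}(a^{n_i})$ equal $1$ at $(\lambda_1,\dots,\lambda_q)$. Hence $\tau_{N,q}(V_\Gamma)=1$.

Now suppose that $\gamma\notin\Gamma$, and let arrays $(x^{i,n})$ in $Y_\kappa$ be given. They involve countably many vectors, and so are supported on a countable set of coordinates $(\gamma_p,q_p)$, $p\in\N$. Let $R_p$ be the projection of $Z_\kappa$ onto the summand $(\gamma_p,q_p)$. If $\gamma_p\notin\Gamma$ then $R_pV_\Gamma=0$. If $\gamma_p\in\Gamma$ then $N\cap N_{\gamma_p}$ is finite, and $\sigma_n(R_pV_\Gamma)\leq8q_p/n$ for $n\notin N_{\gamma_p}$ by Proposition \ref{separation}(ii). In either case
\[\lim_{n\in N}\sigma_n(R_pV_\Gamma)=0.\]
By \eqref{directed}, for each $n\in N$ we can choose $g_n$ so that
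\[\norm{R_pV_\Gamma x^{i,n}(a)}\leq\sigma_n(R_pV_\Gamma)+\frac1n\quad\text{for all }a\in\Delta_n(g_n),\ i\leq q,\ p\leq n.\]
Take any $a^n\in\Delta_n(g_n)$, and put $z_{i,n}=V_\Gamma x^{i,n}(a^n)$. For each $i$, the sequence $(z_{i,n})_{n\in N}$ lies in the unit ball of $Z_\kappa$, and each of its coordinates tends to zero in norm. Since $Z_\kappa$ is a $c_0$-sum,
\[\limsup_{n\in N}\norm{z+z_{i,n}}\leq\max\{\norm{z},1\}\quad\text{for every }z\in Z_\kappa.\]
Applying this for $i=q,q-1,\dots,1$ gives
\[\limsup_{n_1\in N}\cdots\limsup_{n_q\in N}\norm{z_{1,n_1}+\dots+z_{q,n_q}}\leq1.\]
Thus $\tau_{N,q}(V_\Gamma)\leq1/q$, and $\tau_N(V_\Gamma)=0$.\end{proof}

\begin{theorem}\label{uncountable}Let $\kappa\leq\cc$ be an uncountable cardinal, and let $X$ contain a complemented copy of $C[0,\kappa]$. Then $\cL(X)$ has at least $2^{2^\kappa}$ closed ideals.\end{theorem}

\begin{proof}We first check that $C[0,\kappa]$ contains complemented copies of $Y_\kappa$ and $Z_\kappa$. Choose a countably infinite ordinal $\theta$ such that every $\Omega^q$ and every $\Lambda^q$ is homeomorphic to a clopen subset of $[0,\theta]$. As $\beta$ runs over the $\kappa$ limit ordinals below $\kappa$, the sets $H_\beta=(\theta\beta,\theta(\beta+1)]$ are disjoint clopen subsets of $[0,\kappa]$ homeomorphic to $[0,\theta]$, and their union contains none of the points $\theta\beta$. Extension by zero embeds $W=(\bigoplus_\beta C(H_\beta))_{c_0}$ isometrically in $C[0,\kappa]$. A bounded left inverse is
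\[f\mapsto\big(f|_{H_\beta}-f(\theta\beta)\big)_\beta.\]
This map does take values in $W$. Otherwise some $f$ would oscillate by more than a fixed $\epsilon>0$ on $[\theta\beta_m,\theta(\beta_m+1)]$ for a strictly increasing sequence $(\beta_m)$, and so would be discontinuous at $\sup_m\theta\beta_m$. As $Y_\kappa$ and $Z_\kappa$ are isometric to complemented subspaces of $W$, the operators $\widetilde V_\Gamma\in\cL(X)$ are defined.

For an ultrafilter $\mathcal{U}$ on $\kappa$, let $\mathcal{J}_\mathcal{U}$ be the class of operators $T$ with $\lim_{\gamma\to\mathcal{U}}\tau_{N_\gamma}(T)=0$. By \eqref{tau}, this class has the ideal property, and $\mathcal{J}_\mathcal{U}(X)$ is a closed ideal of $\cL(X)$. By Proposition \ref{independent}, it contains $\widetilde V_\Gamma$ exactly when $\Gamma\notin\mathcal{U}$. So the $2^{2^\kappa}$ ultrafilters on $\kappa$ give distinct closed ideals.\end{proof}

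It remains to compare these lower bounds with the trivial upper bound.

\begin{proof}[Proof of Theorem \ref{main}]If $X$ has a dense subset of infinite cardinality $\kappa$, then $\cL(X)$ has at most $(\kappa^{\aleph_0})^\kappa=2^\kappa$ elements, and hence at most $2^{2^\kappa}$ closed ideals.

Let $X$ be separable and contain a copy of $C[0,\omega^\omega]=C(K_1)$. By Proposition \ref{pelczynski} it contains a complemented copy, so Theorem \ref{gaps} with $\xi=0$ shows that the bound $2^\cc$ is attained. This applies to $X=C(K)$ when $K^{(\omega)}\neq\emptyset$. Indeed, either $K$ is homeomorphic to $[0,\alpha]$ for a countable $\alpha\geq\omega^\omega$, or $K$ is uncountable and $C(K)$ contains every separable Banach space. If $K$ is infinite and $K^{(\omega)}=\emptyset$, then $C(K)$ is isomorphic to $c_0$ by \cite{BP60}, and there are three closed ideals by \cite{GMF67}. This proves (i), and also (ii) for countable $\alpha$.

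If $\alpha$ has uncountable cardinality $\kappa\leq\cc$, then $C[0,\alpha]$ has density $\kappa$, and $[0,\kappa]$ is clopen in $[0,\alpha]$. Theorem \ref{uncountable} shows that the bound $2^{2^\kappa}$ is attained.\end{proof}

\end{document}
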